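# Algebraic scaling constants for skew products with factors in SL(2,ℝ)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider periodic orbits of the renormalization transformation for SL(2,ℝ) skew products over a rotation by a quadratic irrational. Computations by Koch and Kocić for the golden mean suggested that the associated universal constants are algebraic numbers. We prove this for every nontrivial periodic orbit, of any period and any acceleration: the scaling matrices and the linearized transformation have only algebraic eigenvalues. For the golden mean we also derive two quartic polynomials that had been guessed numerically. The proof attaches L-functions to a periodic orbit, and combines their functional equations with the algebraicity of Stark–Shintani invariants, due to Radchenko and Wheeler.

## 1. Introduction

We study the universal constants that arise in the renormalization of maps
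$$G(x,y)=\bigl(x+\alpha,\,A(x)y\bigr),\qquad x\in\mathbb R,\quad y\in\mathbb R^2 .$$
Here $\alpha$ is a quadratic irrational, and the factor $A$ is analytic with values in $\mathrm{SL}(2,\mathbb R)$. We write $G=(\alpha,A)$. The main example is the almost Mathieu (AM) family
$$A(x)=\begin{bmatrix}E-2g\cos 2\pi x&-1\\ 1&0\end{bmatrix}.$$
At the critical coupling $g=1$, its spectral energies form the Hofstadter butterfly [3].

For the inverse golden mean, Koch [12,13] and Koch and Kocić [11] found periodic orbits of a renormalization group (RG) transformation $\mathfrak R$ that appear to govern the scaling of this family. Three of these orbits were constructed with computer-assisted proofs.

Their constants have an unexpected property. Consider the polynomials
$$\mathcal P_3(z)=z^4-30z^3-24z^2-10z-1,\qquad \mathcal P_6(z)=z^4-196z^3-58z^2-4z+1 .$$
To high accuracy, the energy scaling factor $\mu_1$ for three steps at the edge of the spectrum is the largest root of $\mathcal P_3$. For six steps at $E=0$ it is the largest root of $\mathcal P_6$ [11]. The three-step factor $\mu_2$ in the coupling direction appears to be $\alpha^{-3}$, but only a lower bound is proved in [13].

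Koch reports that all eigenvalues of the linearization seem to be algebraic, and he leaves the reason open. For the other orbits found in [11], no formulas were guessed. The general form of these observations is the following.

**Conjecture 1.1.** *At a nontrivial periodic point of $\mathfrak R$, the scaling matrix and the derivative of the return map have only algebraic eigenvalues.*

We prove this conjecture for every $\alpha$ with a periodic continued fraction. Nothing comparable is known for the Feigenbaum constants or for critical circle maps.

The explanation is arithmetic. A periodic point is a vector bundle that is equivariant under the maps $z\mapsto\varepsilon^nz+\lambda$, where $\varepsilon$ is a unit of $\mathbb Q(\alpha)$ and $\lambda\in\mathbb Z+\alpha\mathbb Z$. Such a bundle behaves like a local system on a curve over a finite field, with the scaling in the role of Frobenius.

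The scalar case involves Faddeev's quantum dilogarithm [7], whose special values are Stark–Shintani invariants; see [15]. Their algebraicity was proved recently by Radchenko and Wheeler [16], and this theorem is our arithmetic input. See also [17] on traces of quantum modular cocycles. The difficulty here is that a periodic point of $\mathfrak R$ is not given by any formula. We twist it with products of dilogarithms. The functional equations of the resulting L-functions express scaling data of long period in terms of data of shorter period, and a valuation argument then excludes transcendental values.

Several ideas are borrowed. The trace formula is of Atiyah–Bott type [1] and is proved with Ruelle's transfer operators [4]. The use of twisted functional equations, and the stability of their constants, follow the theory of GL(2) over function fields [2,5]. Lemma 5.1 plays the role of the delta symbol in [6]. Our singular sheaves resemble those attached to periodic monopoles [14]. A related exact renormalization of Harper's equation is due to Buslaev and Fedotov [9].

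We do not prove the existence of further periodic orbits, or convergence to them. Our proof gives no bound on the degrees of the constants.

## 2. Main results

Let $\alpha\in(0,1)$ have a purely periodic continued fraction. Let $K=\mathbb Q(\alpha)$ and $\Omega=\mathbb Z+\alpha\mathbb Z$. The Galois conjugate of $x\in K$ is denoted by $x'$. Notice that $\alpha'<\alpha$.

We consider pairs $P=(F,G)$ with $F=(1,B)$ and $G=(\alpha,A)$, whose factors are entire and take values in $\mathrm{SL}(2,\mathbb R)$ on the real axis. An RG step replaces $(F,G)$ by $(G,FG^{-c})$, with $c=\lfloor1/\alpha\rfloor$, and rescales. If $\ell$ is a period of the continued fraction, then
$$\mathfrak R^\ell(P)=\bigl(\Lambda^{-1}W_1\Lambda,\ \Lambda^{-1}W_2\Lambda\bigr),\qquad \Lambda(z,y)=(z/\varepsilon,\,Ly). \tag{2.1}$$
Here $\varepsilon>1$ is a unit with $\varepsilon\Omega=\Omega$, and $L$ is a real matrix of determinant $\pm1$. The words $W_1,W_2$ form a basis of the free group on $F,G$. Any basis with the same translation parts may be used, such as the palindromic one in [13].

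A *periodic point* is a commuting pair with $\mathfrak R^\ell(P)=P$, up to the signs of the two factors. Write $F^mG^n=(\lambda,A_\lambda)$, where $\lambda=m+n\alpha$. Then periodicity means that
$$A_{\lambda/\varepsilon}(z/\varepsilon)=\pm LA_\lambda(z)L^{-1},\qquad\lambda\in\Omega. \tag{2.2}$$
Let $X_n$ be the finite group of all $x\in K/\Omega$ for which $\lambda=x-x/\varepsilon^n$ belongs to $\Omega$. Every $x\in K/\Omega$ lies in some $X_n$. The scaling at the phase $x$ is described by the matrix
$$C_n(x)=A_\lambda(x/\varepsilon^n)L^n .$$
In particular, $C_1(0)=L$.

By $D\mathfrak R^\ell(P)$ we mean the complexified derivative at fixed $L$. It acts on all entire perturbations that preserve determinants, whether or not they commute. An *invariant line field* is a holomorphic map $\mathbb C\to\mathbb{CP}^1$ whose graph is preserved by $F$ and $G$.

**Theorem 2.1.** *Let $P$ be a periodic point. Assume either that $P$ has no invariant line field, or that the factors of $P$ are not both constant and $L$ has real eigenvalues. Then all eigenvalues of the matrices $C_n(x)$, and all eigenvalues of $D\mathfrak R^\ell(P)$, are algebraic numbers.*

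The proof is given in Section 5. Some hypothesis is needed, since the pair with $A=B=\mathbf 1$ is fixed for every $L$.

**Remark 1.** In [11–13] the matrix $L$ depends on the pair. This changes the derivative only by infinitesimal conjugacies with constant matrices. So the eigenvalues modulo such conjugacies are unchanged. Eigenvectors in the function spaces used there extend to entire functions, by the eigenvalue equation.

The fixed points in [12, Theorem 1.1] (see also [11]) and in [13, Theorems 2.1 and 2.2] have non-constant entire factors. Their scaling matrices have real eigenvalues. This yields the following.

**Corollary 2.2.** *The conclusion of Theorem 2.1 holds for each of these three fixed points.*

After an entire change of coordinates, any commuting pair has $B=\mathbf 1$. Let $\mathrm{LE}(t)$ be the Lyapunov exponent of the resulting factor on the line $\operatorname{Im}z=t$. At a periodic point we will find that $\mathrm{LE}(t)=2\pi\omega|t|$. The integer $\omega$ is the acceleration of [10].

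Denote by $\mathcal H$ the space of infinitesimally commuting perturbations of $P$, modulo infinitesimal entire changes of the coordinate $y$.

**Theorem 2.3.** *Let $P$ be a periodic point with no invariant line field. Then $\omega\ge1$ and $\dim\mathcal H=4\omega$. The eigenvalues of $D\mathfrak R^\ell(P)$ on $\mathcal H$ are $\varepsilon,\varepsilon$, together with $2\omega-1$ pairs, each of product $1/\varepsilon'$. The sum of all $4\omega$ eigenvalues is*
$$\frac{\operatorname{sgn}\varepsilon'}{1-1/\varepsilon}\sum_{x\in X_1}\Bigl(\frac{(\operatorname{tr}C_1(x))^2}{\det L}-1\Bigr). \tag{2.3}$$

The paired eigenvalues will be called *inner*.

Let $\mathcal S(z,y)=(-z,\Sigma y)$, where $\Sigma^2=\mathbf 1$ and $\det\Sigma=-1$. As in [13], a pair is *reversible* if $\mathcal SF\mathcal S=F^{-1}$ and $\mathcal SG\mathcal S=G^{-1}$. It is *anti-reversible* if the second identity holds with the sign of the factor changed.

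**Theorem 2.4.** *Let $\alpha$ be the inverse golden mean and $\ell=3$.*

*(a) The anti-reversible fixed point $P_*$ of [13, Theorem 2.2] has acceleration one and no invariant line field. Its expanding eigenvalue $\mu_2$ equals $\alpha^{-3}$. The squares of its two inner eigenvalues are the real roots of $\mathcal P_6$.*

*(b) Let $P$ be a fixed point of $\mathfrak R^3$, without change of signs, that has acceleration one and no invariant line field. Assume that $\det L=-1$, and that $P$ is reversible with respect to a real $\Sigma$ that commutes with $L$. Then its inner eigenvalues are the real roots of $\mathcal P_3$.*

Theorems 2.3 and 2.4 are proved in Section 6.

**Remark 2.** The fixed point in [12] has the symmetry required in (b). Numerically it is a limit of critical AM pairs, which would imply the other hypotheses of (b). We have not verified them. Part (a) and Corollary 2.2 are unconditional.

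## 3. Skew products as sheaves

It suffices to prove Theorem 2.1 for an iterate of $\mathfrak R^\ell$. So in Sections 3–5 we assume that $\varepsilon'=1/\varepsilon$, that $\det L=1$, and that the sign in (2.2) is $+$. The last condition can be achieved because the sign is a character of the finite group $\Omega/2\Omega$.

### 3.1. Some basic facts

Let $\Omega$ act on $\mathbb C\times\mathbb R$ by $(z,s)\mapsto(z+\lambda,s+\lambda')$. The quotient $Y$ is an abelian group, the product of a two-torus and a line. The curves $z=\text{const}$ are called leaves. Let $Y_\pm=\{\pm\operatorname{Im}z>0\}$, and define
$$\gamma(z,s)=(z/\varepsilon,\ s/\varepsilon').$$
The fixed points of $\gamma^n$ are the points $(x,x')$ with $x\in X_n$. We identify them with $x$.

Let $\mathcal O$ be the sheaf on $Y$ of functions that are holomorphic in $z$ and locally constant in $s$. A *regular system* is a locally free $\mathcal O$-module $\mathcal G$, together with an isomorphism $\gamma^*\mathcal G\to\mathcal G$. The pair $P$ defines a regular system $\mathcal E$ of rank two. Its sections and its $\gamma$-action are given by
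$$f(z+\lambda,s+\lambda')=A_\lambda(z)f(z,s),\qquad f\mapsto L^{-1}f\circ\gamma .$$
The action of $\gamma^n$ on the fiber at $x\in X_n$ is $C_n(x)^{-1}$. Since $\det\mathcal E$ is trivial, $\mathcal E$ is self-dual. Tensor products will be written by juxtaposition.

Put $\mathrm e(z)=e^{2\pi iz}$, $w=\mathrm e(z)$ and $q=\mathrm e(\alpha)$. The function $(\operatorname{Re}z-s)/(\alpha-\alpha')$, taken modulo 1, exhibits $Y$ as the mapping torus of $w\mapsto qw$ on $\mathbb C^*$. Holomorphic bundles on $\mathbb C^*$ and on punctured disks are trivial. So every regular system has a *periodic form* $f(qw)=A(w)f(w)$.

For $\xi\in K$, Liouville's inequality gives
$$|1-\mathrm e(\xi)q^n|\ge c_\xi/(1+|n|),\quad\text{unless }\mathrm e(\xi)q^n=1. \tag{3.1}$$

### 3.2. Twists

Let $\Phi$ be the following sheaf on $Y$. Its sections are meromorphic in $z$ and locally constant in $s$. They are invariant under $1\in\Omega$ and satisfy
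$$f(z+\alpha,s+\alpha')=(1-\mathrm e(z))f(z,s).$$
Their order at $(z,s)$ is at least $-\nu(z,s)$, where $\nu=0$ for $z\notin\Omega$ and
$$\nu(\lambda,s)=[\lambda'\ge\lambda]-[\lambda'\ge s],\qquad\lambda\in\Omega .$$
A bracket equals 1 if the inequality holds, and 0 otherwise. For $\lambda=m+n\alpha$, the first inequality means $n\le0$, so these conditions are compatible. The sheaf $\Phi$ is locally free except at the point $0\in Y$, where $\nu$ jumps along the leaf.

On $Y_+$ we have the nowhere vanishing section
$$f_+(z)=\exp\sum_{n\ge1}\frac{\mathrm e(nz)}{n(1-q^n)} .$$
The function $\Psi_n(z)=f_+(z)/f_+(z/\varepsilon^n)$ is the reciprocal of the modular quantum dilogarithm for the matrix of $\varepsilon^n$. We use the following facts from [16, Theorem 1 and §2.2].

**Theorem 3.1** ([16]). *The function $\Psi_n$ is meromorphic on $\mathbb C$. Its zeros and poles lie in $\Omega$, and its order at $\lambda$ is $[(\lambda/\varepsilon^n)'\ge\lambda/\varepsilon^n]-[\lambda'\ge\lambda]$. If $x\in K\setminus\Omega$ and $x/\varepsilon^n-x=m_0+m_1\alpha\in\Omega$, then $(\mathrm e(x);q)_{m_1}\Psi_n(x)$ is a nonzero algebraic number.*

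Here $(w;q)_m$ is the $q$-Pochhammer symbol. The transformation law of the eta function shows in addition that $\Psi_n(0)$ is $\varepsilon^{-n/2}$ times a root of unity. By Theorem 3.1, the map $f\mapsto\Psi_1\cdot f\circ\gamma$ is an isomorphism $\gamma^*\Phi\to\Phi$. It fixes $f_+$, so $\Phi$ is trivial on $Y_+$.

A *divisor* is a $\gamma$-invariant finite formal sum $a=\sum m_xx$ of points in $K/\Omega$. It is *effective*, written $a\ge0$, if all $m_x\ge0$. Let
$$\Phi_a=\bigotimes_x\Phi(\cdot-x)^{m_x}.$$
In this product the functions $\nu$ are added, with the convention that $\nu$ takes the smaller value at a jump. The map $\gamma$ permutes the factors.

A *system* is a sheaf $\mathcal F=\mathcal G\Phi_a$ with $\mathcal G$ regular. Its dual is $\mathcal F^\vee=\mathcal G^\vee\Phi_{-a}$. On each leaf, $\nu$ jumps at most once. Let $\bar\nu\ge0$ be its maximum on the leaf. The *fiber* $\mathcal F_x$ is the space of germs of order $\ge-\bar\nu(x)$, modulo those of larger order.

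For a periodic orbit $o$ of length $|o|$, let $C_o(\mathcal F)$ be the action of $\gamma^{|o|}$ on the fiber at a point of $o$. If $\chi$ is a system of rank one, we write $\chi(o)$ for this number. We extend $\chi$ multiplicatively to all divisors. The numbers in Theorem 3.1 are exactly the multipliers of $\Phi$ at the nonzero periodic points.

We need two kinds of regular scalar systems.

- In the product $\Theta=\Phi(\cdot)\Phi(-\,\cdot)$ the jumps cancel. The periodic form of $\Theta$ has the factor $-w$. On $Y_-$ we have $\Phi\cong\Theta$.
- A character $\kappa$ of $\Omega/(\varepsilon-1)\Omega$ defines a system with $A_\lambda=\kappa(\lambda)$ and $L=1$.

A *twist* is a system $\chi=\Theta^m\kappa\Phi_a$. **All values $\chi(D)$ of a twist are nonzero algebraic numbers.** For $\beta\in\mathbb C^*$, we denote by $\beta\mathcal F$ the system $\mathcal F$ with its $\gamma$-action multiplied by $\beta$.

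**Lemma 3.2.** *Every regular system of rank one on $Y$, on $Y_+$, or on $Y_-$ is isomorphic to $\beta\Theta^m\kappa$, for unique $\beta$, $m$ and $\kappa$.*

**Proof.** The periodic factor is $c(-w)^me^{h(w)}$, where $h$ is a Laurent series without constant term. By (3.1), $h$ is a coboundary on the same domain. So the sheaf is determined by $m$ and by the class of $c$ modulo $q^{\mathbb Z}$.

After dividing by $\Theta^m$, the sheaf is given by a character of $\Omega$. An exponential change of coordinates brings this character to the form $\mathrm e(t\lambda')$. The resulting sheaf is trivial exactly when $t=\xi'$ with $\xi$ in the trace dual $\Omega^*$. So invariance under $\gamma$ forces $t=\xi'$ with $(\varepsilon-1)\xi\in\Omega^*$. The character is then equivalent to $\kappa(\lambda)=\mathrm e(\xi\lambda+\xi'\lambda')$, which is trivial on $(\varepsilon-1)\Omega$.

Distinct characters of finite order are inequivalent. Two $\gamma$-actions differ by a global function, which is constant. ∎

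A system is called *split* if its restrictions to $Y_+$ and $Y_-$ are direct sums of scalar systems. The corresponding exponents $m_i^+$ and $m_i^-$ of $\Theta$ are its *slopes*. A twist $\Theta^m\kappa\Phi_a$ has slopes $m^+=m$ and $m^-=m+\deg a$.

### 3.3. The structure of a periodic point

**Proposition 3.3.** *We have $\mathrm{LE}(t)=2\pi\omega|t|$ for an integer $\omega\ge0$. If $\omega=0$, then $P$ has an invariant line field. If $\omega>0$, then*
$$\mathcal E\cong\mathcal L_\pm\oplus\mathcal L_\pm^{-1}\quad\text{on }Y_\pm,\qquad \mathcal L_\pm=\beta_\pm\Theta^\omega\kappa_\pm .$$

**Proof.** Up to a constant, $\mathrm{LE}(t)$ is the growth rate of $\mathcal E$ along the leaves of the torus $\operatorname{Im}z=t$. The map $\gamma$ carries the torus at height $\varepsilon t$ to the one at height $t$, and it stretches leaves by $\varepsilon$. Hence $\mathrm{LE}(\varepsilon t)=\varepsilon\,\mathrm{LE}(t)$. Since $\mathrm{LE}$ is convex and even, it is a multiple of $|t|$.

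Suppose that this multiple is positive. By [10, Theorem 6], a cocycle whose exponent is positive and locally affine in $t$ is uniformly hyperbolic. So for $t\neq0$ we have stable and unstable lines. They depend holomorphically on $z$ and are preserved by $\gamma$. Now Lemma 3.2 gives the splitting, and it shows that $\omega$ is an integer.

Suppose that $\mathrm{LE}\equiv0$. Let $M_k$ be the supremum of $\|A_\lambda(z)\|$ over $|z|,|z+\lambda|\le1$ and $|\lambda'|\le\varepsilon^k$. It measures the transport along leaf segments of length $\varepsilon^k$ in a compact part of $Y$. By Furman's uniform upper bound [8] and compactness, $\log M_k=o(\varepsilon^k)$.

If $z$ is restricted to be real, then the supremum is at most $C^{k+1}$. The reason is that such a segment is the image under $\gamma^k$ of a unit segment in the same compact torus.

By (2.2),
$$A_\lambda(z)=L^{-k}A_{\lambda/\varepsilon^k}(z/\varepsilon^k)L^k .$$
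So $A_\lambda$ has exponential type zero. It is also $O(|z|^p)$ on the real axis, with $p$ independent of $\lambda$. By the Phragmén–Lindelöf theorem, $A_\lambda$ is a polynomial of degree at most $p$.

Thus the functions $A_\lambda(z-\lambda)y$, with $\lambda\in\Omega$ and $y\in\mathbb C^2$, span a finite-dimensional space. The abelian group $\Omega$ acts on this space, and a common eigenvector defines an invariant line field. ∎

## 4. Cohomology and L-functions

### 4.1. Dimension and duality

Let $\mathcal F=\mathcal G\Phi_{a-b}$ have rank $r$, where $a,b\ge0$ are disjoint. Cut the mapping torus $Y$ along a copy of $\mathbb C^*$ that avoids the singular points. The result is a closed slab $\mathbb C^*\times[0,1]$.

On each leaf of the slab, $\nu$ is monotone. So the slab has no higher cohomology, and its sections are those allowed by the smaller value of $\nu$. The Mayer–Vietoris sequence now identifies $H^0(Y,\mathcal F)$ and $H^1(Y,\mathcal F)$ with the kernel and cokernel of
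$$\Delta f(w)=p_b(w)f(qw)-p_a(w)A(w)f(w), \tag{4.1}$$
acting on holomorphic functions $f:\mathbb C^*\to\mathbb C^r$. The higher cohomology vanishes. Here $A$ is the periodic factor of $\mathcal G$. The polynomials $p_a$ and $p_b$ have constant term 1, and their zeros are the points $\mathrm e(x)$ for suitable representatives $x$ of $a$ and $b$.

The same description applies on any half-space $\pm\operatorname{Im}z>R\ge0$. There, $\beta\Theta^m\kappa$ has no cohomology if $m\ne0$, by a Neumann series. For $m=0$ we use (3.1), on a half-space or on $Y$. The cohomology vanishes if $\kappa\neq1$. If $\kappa=1$, then $H^0$ and $H^1$ are spanned by $1$ and by the class of $ds$. Their eigenvalues are $\beta$ and $\beta\varepsilon$.

**Lemma 4.1.** *If $\mathcal F$ is split, then its cohomology is finite-dimensional, and*
$$\dim H^1-\dim H^0=r\deg b+\sum_i\max(m_i^-,0)+\sum_i\max(-m_i^+,0).$$
*Furthermore, $H^0=0$ if $a\ne0$, or if all slopes $m_i^-$ are nonzero.*

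**Proof.** Near $w=0$ and $w=\infty$, choose frames in which the components of $\Delta/p_b$ have the form $f(qw)-c_iw^{m_i}f(w)$. These frames extend the source and target bundles of $\Delta$ to bundles of equal degree on $\mathbb{CP}^1$.

Let $E_0$ be the space of sections with poles of order at most $M$ at both ends. In the target, let $E_1$ be defined by allowing the $i$-th component a pole of order $M+\max(-m_i^+,0)$ at $0$, and of order $M+\deg b+\max(m_i^-,0)$ at $\infty$. Then $\Delta E_0\subset E_1$. For large $M$, the Riemann–Roch theorem shows that $\dim E_1-\dim E_0$ is the claimed number.

For large $M$, the quotients by $E_0$ and $E_1$ are the spaces of truncated principal parts at the two ends. Their Laurent coefficients decay faster than any exponential. We claim that $\Delta$ is bijective on these quotients.

If $m_i\neq0$, divide by the more singular of the two terms. What remains is the identity minus a backward shift with bounded weights, and the Neumann series converges because of the decay. If $m_i=0$, then the operator is diagonal and (3.1) applies. So the cohomology is that of $\Delta:E_0\to E_1$.

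If $a\neq0$, then a solution of $\Delta f=0$ vanishes on the forward orbit of a zero of $p_a$, and thus identically. If all $m_i^-\ne0$, then it vanishes on $Y_-$. ∎

For a split system, the cohomology with compact supports fits into an exact sequence
$$\cdots\to H^i_c(Y,\mathcal F)\to H^i(Y,\mathcal F)\to H^i(Y_+,\mathcal F)\oplus H^i(Y_-,\mathcal F)\to H_c^{i+1}(Y,\mathcal F)\to\cdots \tag{4.2}$$
Taking $\mathcal F=\mathcal O$, we see that $H^2_c(Y,\mathcal O)$ is one-dimensional, with eigenvalue $\varepsilon$.

**Lemma 4.2.** *If $\mathcal F$ is split, then the cup product*
$$H^i(Y,\mathcal F)\times H_c^{2-i}(Y,\mathcal F^\vee)\to H_c^2(Y,\mathcal O)$$
*is a perfect, $\gamma$-equivariant pairing.*

**Proof.** Our convention at the jumps gives a product $\mathcal F\otimes\mathcal F^\vee\to\mathcal O$. Equivariance follows by naturality.

To compute $H_c^*(Y,\mathcal F^\vee)$, use the cut and its complement, the open slab. By Serre duality on $\mathbb C^*$, the cut contributes in degree 1 the topological dual of the target of $\Delta$.

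Integration over the open leaves of the slab selects the larger value of $\nu$ for $\mathcal F^\vee$. This is dual to the smaller value for $\mathcal F$. So the open slab contributes in degree 2 the dual of the source of $\Delta$.

The connecting map is the transpose of $\Delta$, and the cup product induces the natural pairings. These are perfect, since $\Delta$ has finite-dimensional cokernel and thus closed range. ∎

### 4.2. The trace formula

In Section 6 we will need units of either sign. So let $u$ be any unit with $u\Omega=\Omega$ and $|u|>1$, and put $\gamma_u(z,s)=(z/u,s/u')$.

**Proposition 4.3.** *Assume that $\gamma_u$ acts on a system $\mathcal F$ with finite-dimensional cohomology. Then*
$$\operatorname{tr}(\gamma_u|H^1)-\operatorname{tr}(\gamma_u|H^0)=\frac{\operatorname{sgn}u'}{1-1/u}\sum_{\gamma_ux=x}\operatorname{tr}(\gamma_u|\mathcal F_x).$$

**Proof.** *Step 1.* Replacing $\nu$ by $\bar\nu$ gives a sheaf $\bar{\mathcal F}\supset\mathcal F$. The quotient is supported on the compact torus $\operatorname{Im}z=0$. It is a direct limit of sums of constant sheaves on half-open leaf segments. So it has no cohomology.

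On $\mathbb C\times\mathbb R$, the sheaf $\bar{\mathcal F}$ is pulled back from $\mathbb C$. There it has no higher cohomology, by the Mittag-Leffler theorem. Let $V$ be its space of sections, that is, the meromorphic functions on $\mathbb C$ of order $\ge-\bar\nu$. Then $H^*(Y,\mathcal F)$ is the group cohomology $H^*(\Omega,V)$. It is computed by the cellular complex of the torus,
$$V\to V^2\to V. \tag{4.3}$$

*Step 2.* A cellular approximation of the torus map $1/u$ gives a chain map $\mathcal U$ of (4.3) that induces $\gamma_u$. Its entries are integer combinations of operators
$$U_\lambda f(z)=\Psi^\lambda(z)f(z/u+\lambda),\qquad\lambda\in\Omega .$$
The class of $\lambda$ modulo $(u-1)\Omega$ corresponds to the fixed point $x=\lambda/(1-1/u)$.

Let $n_x$ be the signed number of terms in the class $x$ on the diagonal of $\mathcal U$, counted with the sign $(-1)^i$ in degree $i$. Apply the Hopf trace formula with coefficients in a character of $\Omega/(u-1)\Omega$. The result is zero for a nontrivial character, and $(1-1/u)(1-1/u')$ for the trivial one. The modulus of this number is the number of classes. Hence $n_x=-\operatorname{sgn}u'$ for every $x$.

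*Step 3.* Choose a large disk that is mapped well inside itself by all the affine maps that occur. Let $V_t$ be its Bergman space, enlarged by the finitely many polar parts that $\bar\nu$ allows at points with $|x'|\le t$.

A pole of $f$ at $x$ produces a pole of $U_\lambda f$ at $u(x-\lambda)$, and $|u'|<1$. So for large $t$, the operators $U_\lambda$ are of trace class on $V_t$. Moreover, sufficiently long products of them map any given element of $V$ into $V_t$.

Let $\mu\ne0$ and let $h$ have components in $V$. A solution of $(\mathcal U-\mu)f=h$ on the disk extends to $\mathbb C$ by this equation. So each term of (4.3) is the direct sum of a finite-dimensional generalized eigenspace, the same as for $V_t$, and a complement on which $\mathcal U-\mu$ is bijective. This decomposition is respected by the differentials.

By Lidskii's theorem, the alternating sum of the traces of $\mathcal U$ therefore equals the alternating sum of the traces on cohomology.

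*Step 4.* Filter the germs at the fixed point $x$ of $U_\lambda$ by their order. Formal generalized eigenfunctions converge, because $U_\lambda$ contracts germs of high order. They extend to $V$ by their equation. So the nonzero eigenvalues of $U_\lambda$ are the eigenvalues on $\mathcal F_x$, multiplied by $u^{-j}$ for $j\ge0$. Its trace is thus $\operatorname{tr}(\gamma_u|\mathcal F_x)/(1-1/u)$. Together with Step 2, this proves the claim. ∎

Define the L-function
$$Z(\mathcal F,T)=\frac{\det(1-T\gamma|H^1)}{\det(1-T\gamma|H^0)}=\sum_{n\ge0}c_n(\mathcal F)T^n .$$
Proposition 4.3, applied to all $u=\varepsilon^n$, gives an identity of formal power series,
$$Z(\mathcal F,T)=Z(\mathcal F,T/\varepsilon)\prod_o\det\bigl(1-C_o(\mathcal F)T^{|o|}\bigr). \tag{4.4}$$
Let $\mathcal D_n$ be the finite set of effective divisors of degree $n$. If $\mathcal G$ is regular and $\chi$ has rank one, then solving (4.4) one orbit at a time yields
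$$c_n(\mathcal G\chi)=\sum_{D\in\mathcal D_n}h_{\mathcal G}(D)\chi(D). \tag{4.5}$$
Here $h_{\mathcal G}$ is multiplicative over distinct orbits. The value $h_{\mathcal G}(m\,o)$ is a homogeneous polynomial of degree $m$ in the eigenvalues of $C_o(\mathcal G)$, with coefficients in $K$. In particular,
$$h_{\mathcal G}(o)=-\frac{\operatorname{tr}C_o(\mathcal G)}{1-\varepsilon^{-|o|}} .$$

### 4.3. Determinants

Assume that $\omega\ge1$. The next result controls the constant in the functional equation.

**Proposition 4.4.** *Let $\chi=\Theta^m\kappa\Phi_a$ with $a\ge0$ and $m^-=m+\deg a>\omega$. Then $\det(\gamma|H^1(Y,\mathcal E\chi))$ is $\beta_+^n$ times a nonzero algebraic number. Here $0\le n\le2\omega$, and $n=0$ if $m\le-\omega$.*

**Proof.** Let $\tilde{\mathcal E}=\mathcal L_+\oplus\mathcal L_+^{-1}$, regarded as a system on all of $Y$. We first prove the claim for $\tilde{\mathcal E}$.

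The twists $\Theta^{\pm\omega}\kappa_+^{\pm1}\chi$ have $H^0=0$. By (4.4), their L-functions are polynomials with algebraic coefficients. By Lemma 4.1, their degrees are $\deg a+\max(m\pm\omega,0)$. So the claim holds for $\tilde{\mathcal E}$, with $n$ the difference of these degrees.

It remains to show that $\mathcal E\chi$ and $\tilde{\mathcal E}\chi$ have the same determinant. Let $m_0=\min(m,\omega)$ and put
$$\mathcal G=\mathcal E\Theta^{m_0}\kappa,\qquad\tilde{\mathcal G}=\tilde{\mathcal E}\Theta^{m_0}\kappa,\qquad\chi_1=\Theta^{m-m_0}\Phi_a .$$
Consider the family of sheaves $\mathcal G\otimes\chi_1(\cdot-\zeta)$, parametrized by $\zeta\in Y$. Formally, we take the sheaf $\mathcal G(y+\zeta)\otimes\chi_1(y)$ on $Y\times Y$. Let $\mathcal N$ be its first direct image under the projection to $\zeta$. The diagonal action of $\gamma$ induces an action on $\mathcal N$.

Locally in $\zeta$, the sheaf $\mathcal N$ is the cokernel of the holomorphic family
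$$\Delta_\zeta f(w)=f(qw)-p\bigl(w/\mathrm e(\zeta)\bigr)A_{\mathcal G}(w)f(w).$$
Here $p$ is the Laurent polynomial that describes $\chi_1$, and $\zeta$ also denotes the complex coordinate of the parameter.

The proof of Lemma 4.1 applies with this parameter. The spaces $E_0$ and $E_1$ do not depend on $\zeta$, since the frames change only by scalar units. A slope zero can occur only at $w=0$, and only if $m\le\omega$. In that case $\chi_1$ is trivial near $w=0$, so the constant $c_i$ does not depend on $\zeta$. The maps $\Delta_\zeta$ are injective, because the slopes $m^-\pm\omega$ are positive.

Hence $\mathcal N$ is a regular system, and its fiber at $\zeta=0$ is $H^1(Y,\mathcal E\chi)$. Define $\tilde{\mathcal N}$ in the same way from $\tilde{\mathcal G}$.

Now let $\operatorname{Im}\zeta>0$. Put $v=\log|w|$ and $v_0=-2\pi\operatorname{Im}\zeta<0$. For $v>v_0$, the factor in $\Delta_\zeta$ is invertible. Its Lyapunov exponents on the circle $|w|=e^v$ are
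$$m_0v\pm\omega|v|+(m^--m_0)(v-v_0).$$
The same formula holds for $\tilde{\mathcal G}$. Since $m^->\omega\ge m_0$, both exponents are positive for all $v>-\delta$, for some $\delta>0$.

By [8], the inverse cocycle then contracts uniformly on compact annuli in this region. So a Neumann series inverts $\Delta_\zeta$ on $\{v>-\delta\}$ and on $\{-\delta<v<0\}$, locally uniformly in $\zeta$. By the Mayer–Vietoris sequence, restriction from $\mathbb C^*$ to $\{0<|w|<1\}$ is an isomorphism on cohomology.

On this punctured disk, $\mathcal G$ and $\tilde{\mathcal G}$ agree. All maps involved are natural, so $\mathcal N\cong\tilde{\mathcal N}$ as systems on $Y_+$.

The scalar system $\det\mathcal N\otimes(\det\tilde{\mathcal N})^{-1}$ is therefore trivial on $Y_+$. By the uniqueness in Lemma 3.2, it is trivial on $Y$. Evaluating at $\zeta=0$ gives the claim. ∎

## 5. Algebraicity

### 5.1. Detecting a periodic orbit

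We regard twists as functions on $\mathcal D_k$. The following lemma isolates a single orbit, using twists with fewer than $k$ singular points.

**Lemma 5.1.** *Let $o$ be a periodic orbit of length $k\ge2$, and let $j\in\mathbb Z$. The indicator function of $o$ on $\mathcal D_k$ is a linear combination, with algebraic coefficients, of twists $\Theta^m\kappa\Phi_a$ with*
$$a\ge0,\qquad -j\le m\le m+\deg a\le k-1-j .$$

**Proof.** Let $\sigma(D)\in X_1$ be the sum of the points of $D$. Then $\kappa(D)=\kappa\bigl((\varepsilon^{-1}-1)\sigma(D)\bigr)$. So the indicator of $\{\sigma(D)=\sigma(o)\}$ is the average of $\kappa(D)/\kappa(o)$ over all $\kappa$. We may thus assume that $\sigma(D)=\sigma(o)$.

Put $\check\Phi_D=\bigotimes_{x\in D}\Phi(x-\cdot)$. For effective $a$ and $D$ we have the reciprocity
$$\check\Phi_D(a)=\Phi_a(D). \tag{5.1}$$
Indeed, each side is a product over the $\gamma$-orbits of pairs $(x,y)\in D\times a$. The factor for an orbit of length $n$ is the multiplier of $\gamma^n$ on the fiber of $\Phi$ at $x-y$.

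Consider the system $\mathcal X=\check\Phi_D\check\Phi_o^{-1}$. It is trivial on $Y_-$. On $Y_+$ it agrees with the regular system obtained by replacing $\Phi$ with $\Theta$. The periodic factor of the latter is a constant, which lies in $q^{\mathbb Z}$ because $\sigma(D)=\sigma(o)$. So this regular system is $\beta\mathcal O$ for some $\beta$. Evaluation at the fixed point $0$ gives
$$\beta=\Theta(D)/\Theta(o).$$
Let $I(D)$ be the coefficient of $T^{k-1}$ in
$$\frac{Z(\mathcal X,T)}{(1-\varepsilon T)(1-\varepsilon\beta T)}. \tag{5.2}$$

If $D=o$, then $Z(\mathcal X,T)=(1-\varepsilon T)/(1-T)$ and $\beta=1$. So $I(o)=1+\varepsilon+\dots+\varepsilon^{k-1}\ne0$.

If $D\neq o$, then $D$ and $o$ are disjoint. By Lemma 4.1, $H^0(\mathcal X)=H^0(\mathcal X^\vee)=0$ and $\dim H^1(\mathcal X)=k$. By Lemma 4.2, $H_c^2(\mathcal X)=0$. So (4.2) shows that $H^1(\mathcal X)$ has a two-dimensional quotient with eigenvalues $\varepsilon$ and $\varepsilon\beta$. Thus (5.2) is a polynomial of degree $k-2$, and $I(D)=0$.

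Finally, an effective divisor of degree less than $k$ does not meet $o$. So (4.5) and (5.1) give, in both cases,
$$\beta^{-j}I(D)=\sum_{i+i'+\deg a=k-1}\varepsilon^{i+i'}h_{\mathcal O}(a)\Bigl(\frac{\Theta(D)}{\Theta(o)}\Bigr)^{i-j}\frac{\Phi_a(D)}{\Phi_a(o)},$$
where $i,i'\ge0$ and $a\geq0$. This is a combination of twists of the required form. ∎

### 5.2. Proof of Theorem 2.1, Part I

Assume that $P$ has no invariant line field. Then $\omega\ge1$ by Proposition 3.3. Write $C_o=C_o(\mathcal E)$.

Suppose for contradiction that $\operatorname{tr}C_o$ is transcendental for some orbit. Choose a non-archimedean absolute value $|\cdot|_v$ on $\mathbb C$ that is trivial on $\overline{\mathbb Q}$ and exceeds 1 at this trace. Such an absolute value is obtained by extending the degree valuation of a rational function field.

Since $\det C_o=1$, the larger eigenvalue of $C_o$ has size $\rho_o=\max(1,|\operatorname{tr}C_o|_v)$. Put
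$$S_n=\max_{|o|\le n}\rho_o^{1/|o|},\qquad b_0=\max\bigl(|\beta_+|_v,|\beta_+|_v^{-1}\bigr).$$
By (4.5), every twist $\chi$ satisfies
$$|c_n(\mathcal E\chi)|_v\le S_n^n. \tag{5.3}$$

Let $k$ be large, and let $j=\lfloor(k-1)/2\rfloor-\omega>\omega$. Let $\chi$ be one of the twists in Lemma 5.1. Its slopes satisfy $-j\le m^+\le m^-\le k-1-j$.

We have $H^0(\mathcal E\chi)=0$. For $a\neq0$ this follows from Lemma 4.1. For $a=0$, a nonzero section would define an invariant line field. So $Z(\mathcal E\chi,T)$ is a polynomial of degree
$$N=\psi(m^-)+\psi(-m^+),\qquad\psi(m)=\max(2m,\,m+\omega,\,0).$$
If $N<k$, then $c_k(\mathcal E\chi)=0$. Otherwise, Lemma 4.2 gives the functional equation
$$c_k(\mathcal E\chi)=\pm\varepsilon^{k-N}\det\bigl(\gamma|H^1(\mathcal E\chi)\bigr)\,\hat c_{N-k}, \tag{5.4}$$
where $\hat c_n$ is the coefficient of $T^n$ in $\det(1-T\gamma|H_c^1(\mathcal E\chi^{-1}))$. There are three cases.

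*Case 1:* $m^-\le\omega$. Then $N\le2\omega+2j<k$, so $c_k(\mathcal E\chi)=0$.

*Case 2:* $m^->\omega$ and $m^+<-\omega$. Then $N=2\deg a\le2k-2$. The determinant in (5.4) is algebraic by Proposition 4.4. No slope of $\mathcal E\chi^{-1}$ is zero, so (4.2) gives $\hat c_n=c_n(\mathcal E\chi^{-1})$. Hence, by (5.3),
$$|c_k(\mathcal E\chi)|_v\le S_{k-2}^{k-2}.$$

*Case 3:* $m^->\omega$ and $m^+\ge-\omega$. Then $N\le2(k-1-j)+2\omega\le k+4\omega$. The determinant in (5.4) has size at most $b_0^{2\omega}$.

By (4.2) and Lemma 4.2, the series $\sum\hat c_nT^n$ equals $Z(\mathcal E\chi^{-1},T)$, possibly multiplied by one factor $(1-\beta T)/(1-\varepsilon\beta T)$ with $\beta=\beta_+^{\pm1}$. So $|c_k(\mathcal E\chi)|_v$ is at most
$$M_0=b_0^{2\omega}\max(b_0,S_{4\omega})^{4\omega}.$$
This bound does not depend on $k$.

By Lemma 5.1 and (4.5), the trace of $C_o$ for an orbit of length $k$ is a linear combination of these numbers $c_k(\mathcal E\chi)$, with algebraic coefficients. Therefore
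$$\rho_o\le\max\bigl(S_{k-2}^{k-2},\,M_0\bigr),\qquad|o|=k. \tag{5.5}$$
By assumption, $S_n>1$ for some $n$. So for all large $k$, the first term in (5.5) dominates, and $\rho_o^{1/k}<S_{k-2}$. It follows that $S_k$ is eventually a constant $S>1$. Furthermore, the set $\mathfrak O$ of orbits with $\rho_o^{1/|o|}=S$ is finite and nonempty.

Choose $\varsigma\in\mathbb C$ with $|\varsigma|_v=S$. Substitute $T/\varsigma$ for $T$ in (4.4), with $\mathcal F=\mathcal E$. Then all coefficients have size at most 1. Reducing modulo the maximal ideal of $|\cdot|_v$, we obtain
$$\bar Z(T)=\bar Z(T/\varepsilon)\prod_{o\in\mathfrak O}\bigl(1-r_oT^{|o|}\bigr),\qquad r_o\ne0 .$$
Here $\bar Z$ is a polynomial with $\bar Z(0)=1$. The two sides have different degrees, which is a contradiction. Thus all matrices $C_n(x)$ have algebraic eigenvalues.

### 5.3. Proof of Theorem 2.1, Part II

Assume now that $P$ has an invariant line field, that $P$ is not constant, and that $L$ has real eigenvalues.

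Two distinct invariant line fields are transversal everywhere, since the set where they meet is discrete and $\Omega$-invariant. If there are three, then they all form a projective line, on which $\gamma$ has a fixed point. So after passing to an iterate, some invariant line field $\mathcal L$ is $\gamma$-invariant.

By Lemma 3.2, $\mathcal L=\beta\Theta^m\kappa$. The quotient $\mathcal E/\mathcal L$ is $\mathcal L^{-1}$. So it suffices to show that $\beta$ is algebraic.

Suppose that $m\neq0$. The complex conjugate line field has slope $-m$, so it is transversal to $\mathcal L$. Then $L$ has a non-real eigenvector. Since its eigenvalues are real, $L=\pm\mathbf 1$, and $\beta$ is algebraic.

Suppose that $m=0$ and $\beta^2\notin\varepsilon^{\mathbb Z}$. Then $\gamma$ has no eigenvalue 1 on $H^0(\mathcal L^2)$ or on $H^1(\mathcal L^2)$. So $\mathcal E\cong\mathcal L\oplus\mathcal L^{-1}$. This means that an entire matrix $Q$ conjugates $P$ to a constant diagonal pair and satisfies
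$$Q(z/\varepsilon)L_0=LQ(z),\qquad L_0=\operatorname{diag}(\beta^{-1},\beta).$$
The $n$-th Taylor coefficient of $Q$ vanishes unless $\varepsilon^n\in\{1,\beta^{\pm2}\}$. So $Q$ is constant, and so is $P$, contrary to our assumption. Hence $\beta^2\in\varepsilon^{\mathbb Z}$, and $\beta$ is algebraic.

It remains to consider $D\mathfrak R^\ell(P)$, under either hypothesis. Let $\operatorname{Ad}$ be the system of traceless endomorphisms of $\mathcal E$. It is split, or else filtered by scalar systems. So its cohomology is finite-dimensional.

For this system, the middle term of (4.3) is the space of perturbations of $P$. The first differential describes changes of coordinates, and the second is the derivative of the commutator. Thus $H^1(Y,\operatorname{Ad})=\mathcal H$.

The words $W_1,W_2$ define a chain map $\mathcal U$ whose middle component is $D\mathfrak R^\ell(P)$. Its component in degree 0 is $U_0$. Its component in degree 2 is a single operator $\pm U_\lambda$, because the commutator of $W_1$ and $W_2$ is conjugate to that of $F$ and $G$, or to its inverse. By Step 4 in the proof of Proposition 4.3, these two components have algebraic eigenvalues. In particular, so does $\gamma$ on $H^0(\operatorname{Ad})$.

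By (4.4), the rational function $Z(\operatorname{Ad},T)$ has algebraic Taylor coefficients. So its zeros and poles are algebraic, and hence so are the eigenvalues on $H^1(\operatorname{Ad})$.

Finally, the generalized eigenspaces for a given $\mu\neq0$ form a subcomplex of (4.3). If its middle term is nonzero, then $\mu$ occurs in degree 0, in degree 2, or on $H^1$. This completes the proof of Theorem 2.1. ∎

## 6. Exact values

Here we return to the original $\varepsilon$ and $L$. The signs in (2.2) do not affect $\operatorname{Ad}$.

### 6.1. Proof of Theorem 2.3

By Proposition 3.3, $\omega\geq1$, and $\operatorname{Ad}$ has the slopes $2\omega,0,-2\omega$ on both $Y_+$ and $Y_-$. A nonzero section of $\operatorname{Ad}$ would have an invariant eigenline. So $H^0=0$, and $\dim\mathcal H=4\omega$ by Lemma 4.1. Formula (2.3) is Proposition 4.3 with $u=\varepsilon$.

The system $\operatorname{Ad}$ is self-dual under the trace form. So $H^2_c=0$, and (4.2) gives an exact sequence
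$$0\to\mathcal H_0\to\mathcal H\to H^1(Y_+,\operatorname{Ad})\oplus H^1(Y_-,\operatorname{Ad})\to0, \tag{6.1}$$
where $\mathcal H_0$ is the image of $H^1_c$.

Each summand on the right is spanned by $\pi\,ds$. Here $\pi$ is the difference of the projections onto the lines that grow and decay as $s\to+\infty$. A symmetry $\gamma_u$ multiplies $ds$ by $1/u'$ and $\pi$ by $\operatorname{sgn}u'$. So it acts on the quotient in (6.1) as multiplication by $u$ if $u>0$. If $u<0$, it interchanges the two summands.

By Lemma 4.2, the cup product is a nondegenerate alternating form on $\mathcal H_0$. The map $\gamma_u$ multiplies this form by its eigenvalue on $H_c^2(Y,\mathcal O)$, which is $\operatorname{sgn}(u)/u'$ by (4.2). Taking $u=\varepsilon$, we find that the eigenvalues on $\mathcal H_0$ come in pairs of product $1/\varepsilon'$. ∎

### 6.2. Proof of Theorem 2.4

Put $\phi=1/\alpha$. Then $\varepsilon=\phi^3$ and $\varepsilon'=-\phi^{-3}$, and
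$$1-1/\varepsilon=2/\phi^2,\qquad1+1/\varepsilon=2/\phi .$$
So $\gamma_\varepsilon$ and $\gamma_{-\varepsilon}$ have the same four fixed points $x\in\frac12\Omega/\Omega$.

Assume that $\omega=1$ and that there is no invariant line field. For $P_*$ this will be checked below. In both (a) and (b) we have $L\Sigma=\pm\Sigma L$. So $\mathcal S$ defines an action of $\gamma_{-1}$ on $\operatorname{Ad}$ that commutes with $\gamma_\varepsilon$.

On the plane $\mathcal H_0$, the map $\gamma_{-1}$ is a symplectic involution. Hence it is a scalar $\varsigma=\pm1$. Let $\tau$ be the sum of the two inner eigenvalues. Their product is $-\phi^3$.

For $2x=\lambda\in\Omega$, put $C_x=C_1(x)$ and $\Sigma_x=A_\lambda(-x)\Sigma$. Both matrices have determinant $-1$, and they commute up to a sign. Proposition 4.3 for $u=\pm\varepsilon$, together with (6.1), yields
$$\tau+2\phi^3=-\frac{\phi^2}{2}\sum_x\operatorname{tr}\operatorname{Ad}C_x,\qquad \varsigma\tau=\frac{\phi}{2}\sum_x\operatorname{tr}\operatorname{Ad}(C_x\Sigma_x). \tag{6.2}$$

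**Proof of (b).** Here $F$, $G$, $\mathcal S$ and $\Lambda$ define an action of the corresponding group of affine maps. The stabilizer of $x$ is abelian. So $\Sigma_x$ is a real reflection that commutes with $C_x$.

In an eigenbasis of $\Sigma_x$ we have $C_x=\operatorname{diag}(r_x,-1/r_x)$, with $r_x$ real. Let $R=\sum_x(r_x^2+r_x^{-2})$, so that $R\ge8$. Then (6.2) becomes
$$\tau+2\phi^3=\tfrac12\phi^2(R-4),\qquad\varsigma\tau=\tfrac12\phi(R+4).$$
If $\varsigma=-1$, then $R=4+4\phi^{-3}<8$, which is impossible. So $\varsigma=1$. This gives $R=8\phi^3$ and
$$\tau=4\phi^4+2\phi=15+7\sqrt5 .$$
The product of $z^2-\tau z-\phi^3$ with its Galois conjugate is $\mathcal P_3$. The conjugate factor has no real roots.

**Proof of (a).** We use the following facts from [13, Theorems 2.2 and 2.3].

- The pair $P_*$ is anti-reversible with respect to $\Sigma=iJ$, where $J$ is a rotation by a right angle. The matrix $L$ is an orthogonal reflection.
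- The extended transformation $\mathfrak R_3$ on anti-reversible pairs has exactly one expanding eigenvalue $\mu_2$ at $P_*$.
- The pair $P_*$ is a locally uniform limit of renormalized AM pairs with $g=1$ and $E=0$.

The renormalized AM pairs all have $\mathrm{LE}(t)=2\pi|t|$, by [10, Appendix A] and scaling. The exponent is upper semicontinuous, so $P_*$ has $\omega\ge1$. Then $P_*$ is uniformly hyperbolic for $t\neq0$. The exponent is continuous at such points, so $\omega=1$.

Suppose that $P_*$ had an invariant line field. As in Subsection 5.3, it would have one of slope $\pm1$, transversal to its complex conjugate. The real plane bundle defined by $P_*$ on the torus $\operatorname{Im}z=0$ would then have Euler number $\pm1$. But this bundle is trivial for the AM pairs, and thus for their limit. So (6.2) applies.

For $\lambda=m+n\alpha$, anti-reversibility gives $\Sigma_x^2=(-1)^n\mathbf 1$. If $n$ is odd, then $\det\Sigma_x=-1$ forces $\Sigma_x=\pm i\mathbf 1$.

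If $n$ is even, then $\Sigma_x/i$ is a real complex structure. The real matrix $C_x$ has negative determinant, so it cannot commute with $\Sigma_x$. Hence it anticommutes, and $C_x$ and $C_x\Sigma_x$ both have trace zero.

In either case $\operatorname{tr}\operatorname{Ad}C_x=\operatorname{tr}\operatorname{Ad}(C_x\Sigma_x)$. So the two sums in (6.2) agree, and
$$\tau+2\phi^3=-\phi\varsigma\tau .$$
If $\varsigma=1$, then $\tau=-2\phi$, and the inner eigenvalues are $1$ and $-\phi^3$. If $\varsigma=-1$, then $\tau=2\phi^4$.

To decide between these cases, consider the $\gamma_{-1}$-invariant classes in $\mathcal H$. By averaging, they are represented by anti-reversible, infinitesimally commuting perturbations. On such perturbations, the commutator correction and the normalization of determinants in $\mathfrak R_3$ have derivative equal to the identity. So by Remark 1, each eigenvalue on the invariant part of $\mathcal H$ is an eigenvalue of $D\mathfrak R_3(P_*)$.

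Since $\gamma_{-1}$ interchanges the two summands in (6.1), one of these eigenvalues is $\phi^3$. Hence $\mu_2=\phi^3=\alpha^{-3}$.

If $\varsigma=1$, then $-\phi^3$ would be a second expanding eigenvalue. So $\varsigma=-1$ and $\tau=2\phi^4$. The squares of the inner eigenvalues therefore have sum $4\phi^8+2\phi^3=98+44\sqrt5$ and product $\phi^6=9+4\sqrt5$. Finally,
$$\mathcal P_6(z)=\prod_\pm\Bigl(z^2-(98\pm44\sqrt5)z+9\pm4\sqrt5\Bigr),$$
and the factor with the minus signs has no real roots. ∎
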